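\documentclass{amsart}
\usepackage{amssymb, mathtools, enumerate}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\R}{R}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\newcommand{\id}{1'}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\bmeet}{\wedge}
\newcommand{\pref}{\sqcup}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\algebra}[1]{\mathfrak{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The Finite Representation Property]{A Short Proof of the Finite Representation Property for Algebras of Partial Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
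We give a short proof of the theorem of McLean and Mikul\'as that a finite algebra of partial functions with composition, intersection, domain and range can be represented on a finite base, and that this remains true when any of zero, identity, antidomain, fixset, preferential union, maximum iterate and opposite are added. The finite representation is defined by one formula, and composition is the only operation that has to be present. For an algebra with $n$ elements the base has at most $(n+3)^{n+1}$ points, in place of the earlier double-exponential bound. An example shows that a bound of the form $n^{O(n)}$ is the best possible for composition, intersection, domain and range.
\end{abstract}

\maketitle

\section{Introduction}

A finite algebra of partial functions may act on an infinite set, and it is natural to ask whether a finite set would always do as well. When it would, the signature is said to have the finite representation property. The question is hardest when the range operation is present. Range demands that points have preimages, each new preimage makes demands of its own, and intersection restricts the ways in which old points can be reused to meet them.

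Hirsch, Jackson and Mikul\'as \cite{hirsch} left open the case of composition, intersection, domain and range. It was settled by McLean and Mikul\'as \cite{mclean}, who also covered expansions by seven further operations and obtained a double-exponential bound on the size of the base. Their proof classifies the strongly connected components that can occur in representations and assembles copies of them by induction on a notion of depth. A second induction, which extends embeddings into the assembled structure, supplies the preimages.

In this paper we prove their theorem without the classification and without either induction. We take any representation, give distinct colours to the points that can be reached from a given point, and record the colour to which each element of the algebra leads. With a fixed finite set of colours there are only finitely many such records, and they form the base of a new representation. Preimages exist because an injection into a large enough set can be extended. The argument applies to every signature drawn from the same operations that contains composition, and it gives a base of size $n^{O(n)}$ for an algebra of size $n$. We end with an example that needs a base of size $n^{\Omega(n)}$.

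\section{Algebras of Partial Functions}

This section fixes notation and describes the earlier work on which we draw. The notions defined here are those of \cite{mclean}, though it will be convenient to specify the operations pointwise.

If $f$ is a partial function on a set, we write $xf$ for its value at $x$. An expression with an undefined part is undefined, and $s \simeq t$ means that $s$ and $t$ are either both undefined or both defined and equal. Put
\[
\Sigma = \{\compo, \bmeet, \D, \R, 0, \id, \A, \F, \pref, {}^{\uparrow}, {}^{-1}\}.
\]

\begin{definition}\label{operations}
Let $f$ and $g$ be partial functions on a set $X$ and let $x \in X$. The symbols of $\Sigma$ are interpreted by the rules below, the result being undefined at $x$ whenever the rule provides no value. The \defn{forward operations} are:
\begin{itemize}
\item \defn{composition}: $x(f \compo g) \simeq (xf)g$,
\item \defn{intersection}: $x(f \bmeet g) = xf$ if $xf$ and $xg$ are defined and equal,
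\item \defn{domain}: $x\D(f) = x$ if $xf$ is defined,
\item \defn{zero}: $x0$ is never defined,
\item \defn{identity}: $x\id = x$,
\item \defn{antidomain}: $x\A(f) = x$ if $xf$ is undefined,
\item \defn{fixset}: $x\F(f) = x$ if $xf$ is defined and equal to $x$,
\item \defn{preferential union}: $x(f \pref g) = xf$ if $xf$ is defined, and otherwise $x(f \pref g) \simeq xg$,
\item \defn{maximum iterate}: $xf^{\uparrow}$ is the last defined term of $x, xf, (xf)f, \ldots$, if there is a last one.
\end{itemize}
The other two operations are:
\begin{itemize}
\item \defn{range}: $x\R(f) = x$ if $x$ has an $f$-preimage,
\item \defn{opposite}: $xf^{-1} = z$ if $z$ is the one and only $f$-preimage of $x$.
\end{itemize}
\end{definition}

\begin{definition}
Let $\sigma \subseteq \Sigma$. The \defn{base} of a set of partial functions is the union of their domains and ranges. A \defn{$\sigma$-algebra of partial functions} is a nonempty set of partial functions that is closed under the operations of $\sigma$, interpreted on its base. A \defn{representation} of a $\sigma$-algebra is an isomorphism onto a $\sigma$-algebra of partial functions. The signature $\sigma$ has the \defn{finite representation property} if each finite $\sigma$-algebra that has a representation has one with a finite base.
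\end{definition}

Schein \cite{schein} constructed representations for the signature $\{\compo, \D, \R\}$, and Jackson and Stokes \cite{jackson} extended his method to intersection. These representations are in general infinite, even for finite algebras.

In \cite[Section~6]{hirsch}, Hirsch, Jackson and Mikul\'as make Schein's representation finite by identifying points. To each point they attach a `view', which is a partial function from the algebra to itself, and for $\{\compo, \D, \R\}$ they obtain a base of size at most $n^{n+1}$. Their identification need not respect intersection. We borrow both the word and the plan of describing a point by a partial function on the algebra, but our views take colours as values.

From \cite{mclean} we take the notion of the future of a point, the observation that forward operations can be verified within a single future, and the idea of using surplus preimages to deal with opposite. The device of labelling small subsets of a structure injectively, in all possible ways, from one finite stock of names is known from guarded logics. See B\'ar\'any and Boja\'nczyk \cite[Section~5.2]{barany}, who build on Gr\"adel and Walukiewicz \cite{graedel}. Lastly, formula \eqref{action} below is the usual shift action of a monoid on functions defined on that monoid. Our proof assumes no result from any of these sources.

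\section{Colourings and Views}\label{section:views}

In this section we define the finite representation and note the three facts about it that we need.

Let $\{\compo\} \subseteq \sigma \subseteq \Sigma$ and let $\algebra{A}$ be a $\sigma$-algebra of partial functions with base $X$ and with a finite number $n$ of elements. Let $M$ consist of the elements of $\algebra{A}$ together with the identity function $\id$ on $X$. The \defn{future} of $x \in X$ is the set
\[
xM = \{xb \mid b \in M \text{ and } xb \text{ is defined}\}.
\]
It contains $x$ and has at most $n+1$ elements. As $M$ is closed under composition, $y \in xM$ implies $yM \subseteq xM$.

\begin{definition}
Fix a set $C$ of $n+2$ colours. A \defn{colouring} is an injective partial function from $X$ to $C$. It \defn{covers} $x$ if it is defined on all of $xM$. When a colouring $c$ covers $x$, the \defn{view} $[x]_c$ is the partial function from $M$ to $C$ given by
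\[
[x]_c(b) \simeq c(xb).
\]
We write $Y$ for the set of all views.
\end{definition}

A view is only a partial function from $M$ to $C$, so different pairs $(x, c)$ may have the same view, and
\begin{equation}\label{size}
\abs{Y} \leq (n+3)^{n+1}.
\end{equation}
Note that $[x]_c$ depends on $c$ only through its restriction to $xM$, and that a colouring covering $x$ covers every point of $xM$. Note also that a colouring can be extended to any subset of $X$ that contains its domain and has at most $n+2$ elements. In particular, every point is covered by some colouring.

For $a \in \algebra{A}$ and $v \in Y$, let $v\theta(a)$ be defined exactly when $v(a)$ is, and in that case let it be the partial function from $M$ to $C$ given by
\begin{equation}\label{action}
\bigl(v\theta(a)\bigr)(b) \simeq v(a \compo b).
\end{equation}
The first part of the next lemma shows that $\theta(a)$ is a partial function on $Y$.

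\begin{lemma}\label{views}
Let $a \in \algebra{A}$ and let $c$ be a colouring that covers $x$.
\begin{enumerate}[(i)]
\item\label{forth} $[x]_c\,\theta(a) \simeq [xa]_c$.
\item\label{injective} $[x]_c(\id) = c(x)$, and the map $y \mapsto [y]_c$ is injective on $xM$.
\item\label{back} If $x$ has an $a$-preimage, then $[x]_c$ has a $\theta(a)$-preimage.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{forth} Each side is defined exactly when $xa$ is. Their values at $b \in M$ are then $c(x(a \compo b))$ and $c((xa)b)$, which agree.

\eqref{injective} For each $y \in xM$ we have $[y]_c(\id) = c(y)$, and $c$ is injective.

\eqref{back} Let $za = x$, so that $xM \subseteq zM$. Restrict $c$ to $xM$ and extend the result to a colouring $d$ of $zM$. By \eqref{forth}, we have $[z]_d\,\theta(a) = [x]_d = [x]_c$.
\end{proof}

\section{The Finite Representation Property}

We now check that $\theta$ is a representation. The theorem of McLean and Mikul\'as is the case $\{\compo, \bmeet, \D, \R\} \subseteq \sigma$ of the following, with the bound $n^{n^{O(\sqrt{n})}}$.

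\begin{theorem}\label{main}
Every signature $\sigma$ with $\{\compo\} \subseteq \sigma \subseteq \Sigma$ has the finite representation property. More precisely, a representable $\sigma$-algebra with $n$ elements has a representation on a base of at most $(n+3)^{n+1}$ points.
\end{theorem}

\begin{proof}
We may take the algebra to be an algebra $\algebra{A}$ of partial functions and use the notation of Section~\ref{section:views}. By \eqref{size}, it is enough to show that $\theta$ is a representation with base $Y$.

Every $x \in X$ is in the domain or the range of some $a \in \algebra{A}$. By parts \eqref{forth} and \eqref{back} of Lemma~\ref{views}, each view $[x]_c$ is then in the domain or the range of $\theta(a)$. So the base is $Y$. If $a \neq b$, choose $x$ with $xa \not\simeq xb$ and a colouring $c$ covering $x$. By parts \eqref{forth} and \eqref{injective}, the functions $\theta(a)$ and $\theta(b)$ differ at $[x]_c$. So $\theta$ is injective. It remains to show that $\theta$ preserves each operation that belongs to $\sigma$.

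\smallskip
\emph{Forward operations.} Let $v = [x]_c$ be any view and define $h \colon xM \to Y$ by $h(y) = [y]_c$. By Lemma~\ref{views}, the map $h$ is injective and
\[
h(y)\,\theta(a) \simeq h(ya) \qquad \text{for all } y \in xM \text{ and } a \in \algebra{A}.
\]
Let $*$ be a forward operation of $\sigma$, written as if it were binary. The rule for $f * g$ in Definition~\ref{operations} does nothing but apply $f$ and $g$, starting from the given point, and test the results for definedness and equality. Follow the rule once from $x$ with $a$ and $b$, and once from $v = h(x)$ with $\theta(a)$ and $\theta(b)$. By the displayed formula, the points met the second time are the $h$-images of those met the first time, and the definedness tests have the same outcomes. So do the equality tests, as $h$ is injective. Hence
\[
v\bigl(\theta(a) * \theta(b)\bigr) \simeq h\bigl(x(a * b)\bigr) \simeq v\,\theta(a * b).
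\]

In the remaining two cases we use Lemma~\ref{views}\eqref{forth} without comment.

\smallskip
\emph{Range.} The function $\theta(\R(a))$ fixes $[x]_c$ if $x$ has an $a$-preimage and is undefined at $[x]_c$ otherwise. So $\theta(\R(a)) \subseteq \R(\theta(a))$, by Lemma~\ref{views}\eqref{back}. Conversely, any view in the range of $\theta(a)$ has the form $[z]_d\,\theta(a) = [za]_d$ and is therefore fixed by $\theta(\R(a))$.

\smallskip
\emph{Opposite.} Suppose that $v\,\theta(a^{-1}) = w$, and write $v = [y]_c$. Then $w = [ya^{-1}]_c$, so $w\,\theta(a) = v$. Let $[z]_d$ be any $\theta(a)$-preimage of $v$, so that $v = [za]_d$. As $\theta(a^{-1})$ is defined at $v$, the function $a^{-1}$ is defined at $za$, and its value there can only be $z$. Thus $w = [za]_d\,\theta(a^{-1}) = [z]_d$. So $w$ is the only $\theta(a)$-preimage of $v$.

Conversely, suppose that $w = [x]_c$ is the only $\theta(a)$-preimage of $v$. Then $y = xa$ is defined and $v = [y]_c$. Let $z$ be any $a$-preimage of $y$. Restrict $c$ to $yM \cup \{x\}$ and extend the result to a colouring $d$ of $zM \cup \{x\}$, a set with at most $n+2$ elements. Then $[z]_d\,\theta(a) = [y]_d = v$, so $[z]_d = [x]_c$. Evaluating at $\id$ gives $d(z) = c(x) = d(x)$, whence $z = x$. Therefore $ya^{-1} = x$, and $v\,\theta(a^{-1}) = [x]_c = w$.
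\end{proof}

As in \cite{mclean}, the bound yields a decision procedure.

\begin{corollary}
If $\{\compo\} \subseteq \sigma \subseteq \Sigma$, then it is decidable whether a finite $\sigma$-algebra has a representation.
\end{corollary}

\begin{proof}
Given an algebra with $n$ elements, test each of the finitely many maps from the algebra to the partial functions on a fixed set of size $(n+3)^{n+1}$.
\end{proof}

\section{A Lower Bound on the Size of the Base}

Using every possible colouring may look wasteful. Our closing example shows that an algebra can force its representations to contain all rearrangements of a long tuple, so that a base of comparable size is sometimes unavoidable.

\begin{example}
Let $k \geq 3$, let $S$ be the symmetric group on $K = \{1, \ldots, k\}$ and let $S' = \{\pi' \mid \pi \in S\}$ be a copy of $S$, the three sets being disjoint. Let $\Gamma \subseteq S$ consist of the identity $\varepsilon$ and the generators $(1\;2)$ and $(1\;2\;\cdots\;k)$. Consider the following $2k+7$ partial functions on $K \cup S \cup S'$:
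\begin{itemize}
\item the empty function $0$,
\item the identity function $e$ on $S$, and the identity functions on $K$ and on $S'$,
\item for $i \in K$, the function $p_i \colon S \to K$ sending $\pi$ to $\pi(i)$,
\item for $i \in K$, the function $q_i \colon S' \to K$ sending $\pi'$ to $\pi(i)$,
\item for $\gamma \in \Gamma$, the function $s_\gamma \colon S' \to S$ sending $\pi'$ to the permutation $i \mapsto \pi(\gamma(i))$.
\end{itemize}
These functions are pairwise disjoint, and each nonempty one maps one of the three sets onto one of the three sets. The only nonempty composites without an identity function as a factor are $s_\gamma \compo p_i = q_{\gamma(i)}$. So we have a $\{\compo, \bmeet, \D, \R\}$-algebra of partial functions.

Take any representation of this algebra, and use the same letters for the representing functions. Let $E$ be the domain of $e$. Since $\D(p_i) = \R(s_\gamma) = e$, the set $E$ is the domain of every $p_i$ and the range of every $s_\gamma$. Put
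\[
T = \{(yp_1, \ldots, yp_k) \mid y \in E\}.
\]
The function representing $0$ need not be empty, but it is a proper restriction of $e$, because $0 \bmeet e = 0 \neq e$. It is therefore undefined at some point of $E$. As $p_i \bmeet p_j = 0$ for $i \neq j$, the tuple belonging to that point has $k$ distinct entries.

Now let $y \in E$ and $\gamma \in \Gamma$, and choose $x$ with $xs_\varepsilon = y$. Since $\D(s_\gamma) = \D(s_\varepsilon)$, the point $z = xs_\gamma \in E$ is defined, and for every $i$ we have
\[
zp_i = xq_{\gamma(i)} = yp_{\gamma(i)}.
\]
Thus $T$ is closed under permuting coordinates by members of $\Gamma$, and hence by all members of $S$. It follows that $\abs{E} \geq \abs{T} \geq k!$.
\end{example}

With $n = 2k+7$ we have $k! = n^{(1/2 - o(1))n}$. Together with Theorem~\ref{main}, this shows that for representable $\{\compo, \bmeet, \D, \R\}$-algebras with at most $n$ elements, the size of base needed in the worst case is $n^{\Theta(n)}$. We do not claim a matching lower bound for each of the other signatures.

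\end{document}
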